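\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mres}{\llcorner}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

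\begin{document}

\title{Sharp distortion of the modulus of surfaces by quasiconformal maps between metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract} Jones, Lahti and Shanmugalingam proved that quasiconformal maps between Ahlfors $Q$-regular spaces with a $1$-Poincar\'e inequality quasi-preserve the $Q/(Q-1)$-modulus of boundaries of sets of finite perimeter. We remove Ahlfors regularity, allow every exponent $1<p<\infty$ and all Borel sets, and obtain the optimal constants in this theorem and in its converse. The only property of the space that enters is a constant comparing variation measures with upper gradients. We show that the theorem is false in Loewner spaces, even in the presence of an $s$-Poincar\'e inequality for every $s>1$. After a relaxation of the surface integral, which leaves the modulus unchanged in Euclidean spaces, the theorem and its converse hold in all locally compact metric measure spaces, with constant exactly $K^{1/(p-1)}$.
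}

\section{Introduction}

A conformal map between domains in $\R^n$ preserves both the $n$-modulus of families of curves and the $\frac{n}{n-1}$-modulus of families of hypersurfaces. Quasiconformal maps can be defined as the homeomorphisms that change the first quantity by at most a bounded factor, see~\cite{Va}. Their effect on the second is harder to control, because they can send a smooth hypersurface to one of infinite area. Agard~\cite{Ag} and Kelly~\cite{Ke} obtained bounds for restricted classes of surfaces. Those of Kelly are boundaries of sets of finite perimeter that satisfy a cone condition.

Heinonen and Koskela~\cite{HK} developed the quasiconformal theory in Ahlfors $Q$-regular metric spaces with a $Q$-Poincar\'e inequality, the Loewner spaces. Under the stronger $1$-Poincar\'e inequality, Jones, Lahti and Shanmugalingam~\cite{JLS} extended Kelly's theorem to bounded sets of finite perimeter in such spaces. The first version of~\cite{JLS} proves one of the two modulus inequalities only for boundaries that do not charge the singular set of the map. The journal version has both inequalities, and shows that almost every set is mapped to a set of finite perimeter. Lohvansuu and Rajala~\cite{LR} and Jones and Lahti~\cite{JL} then extended, up to a constant, the duality of Gehring~\cite{Ge} and Ziemer~\cite{Zi} between curves and separating surfaces; see also~\cite{EP}. They deduced converse results, under Ahlfors regularity in~\cite{LR} and under one-sided bounds for the measure of balls in~\cite{JL}.

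These results on mappings pass through quasisymmetry or the metric definition of quasiconformality. They therefore need volume growth matched to the exponent, and they do not identify the constants. For curves, by contrast, Williams~\cite{Wi} proved that the geometric and analytic definitions agree, with the same constant, in general metric measure spaces. Our aim is a theory of the same precision for surfaces.

Below, $(X,d_X,\mu)$ and $(Y,d_Y,\nu)$ are locally compact separable metric spaces with Radon measures of full support, $1<p<\infty$, and $q=p/(p-1)$. For a homeomorphism $f:X\to Y$ and $0<K<\infty$ we consider the condition
\begin{equation}\label{eq:curve}
\Mod_p(f\Gamma)\le K\Mod_p(\Gamma)\qquad\text{for every family $\Gamma$ of curves in $X$},
\end{equation}
and we call $f$ \emph{$K$-quasiconformal} if it holds for both $f$ and $f^{-1}$. For a collection $\cL$ of Borel sets, $\Mod_q(\cL)$ is the modulus of the perimeter measures $P(E,\cdot)$, $E\in\cL$, and $f\cL=\{f(E):E\in\cL\}$. We write $\Lambda_X\in[1,\infty]$ for the best constant in the implication
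\[
\|Du\|\le h\mu,\quad h\in L^p(X)\qquad\Longrightarrow\qquad \|g_u\|_p\le\Lambda_X\|h\|_p ,
\]
where $\|Du\|$ is the variation measure and $g_u$ the minimal $p$-weak upper gradient; see Definition~\ref{def:Lambda}. This constant is $1$ for Euclidean domains, Riemannian manifolds and Carnot groups. It is finite for complete doubling spaces with a $1$-Poincar\'e inequality. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $f:X\to Y$ be a homeomorphism and $0<K<\infty$.
\begin{enumerate}
\item Suppose that $\Lambda_X<\infty$ and that $f$ satisfies~\eqref{eq:curve} and Lusin's condition $(N)$. Then for every collection $\cL$ of Borel subsets of $X$,
\begin{equation}\label{eq:surface}
\Mod_q(\cL)\le\Lambda_X^q\,K^{q-1}\Mod_q(f\cL).
\end{equation}
Moreover, for $\Mod_q$-almost every $E$ the set $f(E)$ has locally finite perimeter, and
\begin{equation}\label{eq:pointwise}
P(f(E),f(A))\le\Lambda_XK^{1/p}\int_AJ_f^{1/q}\,dP(E,\cdot)\qquad\text{for all Borel }A\subset X.
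\end{equation}
\item Suppose that $\Lambda_Y<\infty$ and that $\Mod_q(\cL)\le K^{q-1}\Mod_q(f\cL)$ for every collection $\cL$ of relatively compact sets of finite perimeter. Then~\eqref{eq:curve} holds with constant $\Lambda_Y^pK$.
\end{enumerate}
\end{theorem}

Each part puts a condition on only one of the two spaces. When $\Lambda_X=\Lambda_Y=1$ the two parts are exact converses. For instance, for a quasiconformal map between domains in $\R^n$ and $p=n$, the best constant in~\eqref{eq:surface} is the $\frac1{n-1}$-th power of the inner dilatation.

The next theorem is the form of the result closest to~\cite{JLS}. Here $\cH$ is the codimension one Hausdorff measure, $\partial^*E$ is the measure-theoretic boundary, and $\Sigma E$ is the set where both $E$ and its complement have positive lower density.

\begin{theorem}\label{thm:PI}
Let $X$ and $Y$ be complete, with doubling measures and a $1$-Poincar\'e inequality. There is $C\ge1$, depending only on $p$ and the doubling and Poincar\'e constants, with the following property. If $f:X\to Y$ is $K$-quasiconformal, then
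\begin{equation}\label{eq:twosided}
\frac{1}{CK^{q-1}}\Mod_q(\cL)\le\Mod_q(f\cL)\le CK^{q-1}\Mod_q(\cL)
\end{equation}
for every collection $\cL$ of Borel sets, and for $\Mod_q$-almost every $E$,
\begin{equation}\label{eq:twosided-pt}
\frac{1}{CK^{1/p}}J_f^{1/q}P(E,\cdot)\le f^\#P(f(E),\cdot)\le CK^{1/p}J_f^{1/q}P(E,\cdot).
\end{equation}
Conversely, a homeomorphism satisfying~\eqref{eq:twosided} for all $\cL$ is quasiconformal, quantitatively. All of this remains true if perimeter measures are replaced throughout by the measures $\cH\mres\Sigma E$, or by $\cH\mres\partial^*E$.
\end{theorem}

In Ahlfors $Q$-regular spaces $\cH$ is comparable to $\cH^{Q-1}$, and for $p=Q$ the metric and geometric definitions of quasiconformality agree~\cite[Theorem~9.8]{HKST}. So this case of Theorem~\ref{thm:PI} contains the modulus estimates of both versions of~\cite{JLS}.

One would like~\eqref{eq:surface} to hold with constant $K^{q-1}$ in every space, or at least with some constant in every Loewner space. Both statements are false.

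\begin{theorem}\label{thm:examples}
Let $n\ge2$ be an integer and $p=n$.
\begin{enumerate}
\item For each $\Lambda>1$ there are compact Ahlfors $n$-regular spaces $X,Y$ supporting a $1$-Poincar\'e inequality, with $\Lambda_X=\Lambda$, a $1$-quasiconformal map $f:X\to Y$, and a collection $\cL$ such that $0<\Mod_q(\cL)=\Lambda^q\Mod_q(f\cL)<\infty$.
\item There are compact Ahlfors $n$-regular spaces $X,Y$, where $X$ supports an $s$-Poincar\'e inequality for every $s>1$ and $Y$ supports a $1$-Poincar\'e inequality, a quasiconformal map $f:X\to Y$, and a collection $\cL$ of sets of finite perimeter such that $\Mod_q(\cL)>0$ and $\Mod_q(f\cL)=0$. No set in $f\cL$ has finite perimeter. The same holds for the measures $\cH^{n-1}\mres\Sigma E$.
\end{enumerate}
\end{theorem}

The obstruction is that the perimeter is defined by a relaxation carried out before the weight $\rho$ is chosen. It disappears if one weights first and relaxes afterwards. Put
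\begin{equation}\label{eq:relaxed}
P_p(E,\rho)=\inf\Big\{\liminf_{j\to\infty}\int_X\rho\,g_{u_j}\,d\mu\Big\},
\end{equation}
the infimum being over Sobolev functions $u_j\to\chi_E$. Define $\Mod_q^*$ like $\Mod_q$, with $P_p(E,\rho)$ in place of $\int\rho\,dP(E,\cdot)$. The following theorem needs no geometric hypothesis on the spaces.

\begin{theorem}\label{thm:relaxed}
\begin{enumerate}
\item A homeomorphism $f:X\to Y$ with property $(N)$ satisfies~\eqref{eq:curve} if and only if
\begin{equation}\label{eq:star}
\Mod^*_q(\cL)\le K^{q-1}\Mod^*_q(f\cL)
\end{equation}
for every collection $\cL$ of Borel sets. The ``if'' part holds without $(N)$, and uses only collections of relatively compact sets.
\item We always have $\Mod_q^*\le\Mod_q$. For $1\le\Lambda<\infty$, the inequality $\Mod_q\le\Lambda^q\Mod_q^*$ holds for all collections of Borel subsets of $X$ if and only if $\Lambda\ge\Lambda_X$.
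\end{enumerate}
\end{theorem}

The proof in~\cite{JLS} adapts the covering arguments of~\cite{BHW} and relies on density estimates for $f(E)$. We use neither. The main step, Proposition~\ref{prop:approx}, shows by convex duality that almost every set can be approximated in weighted area by Sobolev functions, and these are transported by $f$ through the chain rule.

Section~2 contains the definitions concerning spaces and functions, and Section~3 those concerning mappings. Section~4 collects background results. We prove Theorem~\ref{thm:relaxed} in Section~5 and deduce Theorems~\ref{thm:main} and~\ref{thm:PI} in Section~6. Section~7 contains the proof of Theorem~\ref{thm:examples} and remarks on the necessity of the hypotheses.

\section{Notation and definitions}

Sets and functions are Borel unless we say otherwise. A Radon measure is a nonnegative Borel measure that is finite on compact sets, and $h\mu$ is the measure with density $h$. We write $\Lip u$ for the Lipschitz constant of $u$, and $\lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d_X(x,y)$, with value $0$ at isolated points.

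Let $\cU(X)$ be the set of functions $u:X\to[0,1]$, identified when they agree almost everywhere. Convergence in $\cU(X)$ means convergence in $L^1_{loc}(X)$; equivalently, every subsequence has a further subsequence converging almost everywhere to the limit. We metrize it by the norm of $L^2(m)$, where $m$ is a fixed finite measure with the same null sets as $\mu$. Then $\cU(X)$ is separable, its closed convex subsets are weakly compact, and its compactly supported Lipschitz elements are dense.

\begin{defn}
A function $\rho:X\to[0,\infty]$ is \emph{admissible} for a collection $\mathcal M$ of Borel measures if $\int\rho\,d\sigma\ge1$ for all $\sigma\in\mathcal M$. We let $\Mod_q(\mathcal M)$ be the infimum of $\int\rho^q\,d\mu$ over admissible $\rho$, with $\inf\emptyset=\infty$. For a family $\Gamma$ of curves, defined on compact intervals, $\Mod_p(\Gamma)$ is the infimum of $\int\rho^p\,d\mu$ over all $\rho$ with $\int_\gamma\rho\,ds\ge1$ for every rectifiable $\gamma\in\Gamma$. ``Almost every'' curve, measure or set means all outside a family of modulus zero.
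\end{defn}

\begin{defn}
A function $g\ge0$ is an \emph{upper gradient} of a map $u$ from $X$ to a metric space if $d(u(x),u(y))\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $x,y$. It is a \emph{$p$-weak upper gradient} if this holds for almost every curve. The Sobolev class $D^p(X)$ consists of those $u\in\cU(X)$ that have a measurable representative with an upper gradient in $L^p(X)$. The minimal $p$-weak upper gradient $g_u$ does not depend on the choice of this representative.
\end{defn}

\begin{defn}
Following Miranda~\cite{Mi}, for $u\in\cU(X)$ and open $U\subset X$ set
\[
\|Du\|(U)=\inf\Big\{\liminf_{j\to\infty}\int_U\lip u_j\,d\mu\ :\ u_j\text{ locally Lipschitz in $U$},\ u_j\to u\text{ in }L^1_{loc}(U)\Big\}.
\]
This extends to an outer regular Borel measure, not necessarily Radon. The \emph{perimeter measure} of $E$ is $P(E,\cdot)=\|D\chi_E\|$. The set $E$ has \emph{finite perimeter} if $P(E,X)<\infty$, and \emph{locally finite perimeter} if $P(E,\cdot)$ is Radon.
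\end{defn}

Using upper gradients in place of $\lip u_j$, as in~\cite{JLS}, gives the same measure~\cite{AD,APS}.

\begin{defn}\label{def:Lambda}
$\Lambda_X$ is the least $\Lambda\ge1$ with the following property: if $u\in\cU(X)$ and $\|Du\|\le h\mu$ with $0\le h\in L^p(X)$, then $u\in D^p(X)$ and $\|g_u\|_p\le\Lambda\|h\|_p$. If there is no such $\Lambda$, then $\Lambda_X=\infty$.
\end{defn}

\begin{defn}
For $\rho:X\to[0,\infty]$ we define $P_p(E,\rho)$ by~\eqref{eq:relaxed}, where $u_j\in D^p(X)$ and $u_j\to\chi_E$ in $\cU(X)$. The \emph{relaxed modulus} of a collection $\cL$ of sets is
\[
\Mod_q^*(\cL)=\inf\Big\{\int_X\rho^q\,d\mu\ :\ P_p(E,\rho)\ge1\text{ for all }E\in\cL\Big\}.
\]
\end{defn}

\begin{defn}
For $A\subset B\subset X$, let $\cS(A,B)$ be the collection of all $E$ with $A\subset E\subset B$, and let
\[
\rcapa_p(A,B)=\inf\Big\{\int_Xg_v^p\,d\mu\ :\ v\in D^p(X),\ \chi_A\le v\le\chi_B\text{ a.e.}\Big\}.
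\]
\end{defn}

\begin{defn}
$X$ supports an \emph{$s$-Poincar\'e inequality} if there are $C_P,\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le C_P\,r\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}g^s\,d\mu\Big)^{1/s}
\]
for all balls $B=B(x,r)$, all locally integrable $u$ and all upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ over $B$, and $\lambda B=B(x,\lambda r)$. A \emph{PI space} is a complete space with more than one point that supports a $1$-Poincar\'e inequality and whose measure is doubling, meaning $\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls. The space is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $r$ up to the diameter.
\end{defn}

\begin{defn}
The measure $\cH$ is obtained by Carath\'eodory's construction from the gauge $\mu(B(x,r))/r$ on balls. The set $\partial^*E$ consists of the points at which both $E$ and $X\setminus E$ have positive upper density. The set $\Sigma E\subset\partial^*E$ consists of the points at which both have positive lower density.
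\end{defn}

\noindent{\bf Standing assumptions:} The spaces $X,Y$ are locally compact and separable, and $\mu,\nu$ are Radon measures that are positive on nonempty open sets. We fix $1<p<\infty$ and $q=p/(p-1)$; note that $q/p=q-1$. Doubling and Poincar\'e inequalities are assumed only where stated.

\section{Quasiconformal mappings}

From now on $f:X\to Y$ is a homeomorphism and $\varphi=f^{-1}$.

\begin{defn}
The \emph{pull-back} of a Borel measure $\sigma$ on $Y$ is $f^\#\sigma(A)=\sigma(f(A))$. The map $f$ satisfies \emph{condition $(N)$} if $f^\#\nu\ll\mu$. In that case the \emph{Jacobian} $J_f\in L^1_{loc}(X)$ is a fixed finite Borel representative of the density of $f^\#\nu$.
\end{defn}

Under $(N)$, the map $u\mapsto u\circ\varphi$ is well defined and continuous from $\cU(X)$ to $\cU(Y)$. We use the following theorem of Williams, applied to $\varphi$.

\begin{theorem}[{\cite[Theorem~1.1 and Section~3]{Wi}}]\label{thm:Williams}
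Condition~\eqref{eq:curve} holds if and only if $\varphi$ has a $p$-weak upper gradient $G$ such that
\begin{equation}\label{eq:analytic}
\int_{f(A)}G^p\,d\nu\le K\mu(A)\qquad\text{for all }A\subset X.
\end{equation}
In that case, for almost every curve $\gamma$ in $Y$, the curve $\varphi\circ\gamma$ is rectifiable and
\begin{equation}\label{eq:along}
\int_{\varphi\circ\gamma}\rho\,ds\le\int_\gamma(\rho\circ\varphi)\,G\,ds\qquad\text{for all }\rho:X\to[0,\infty].
\end{equation}
\end{theorem}

\section{Background results}

The first three lemmas are standard, and need neither doubling nor a Poincar\'e inequality.

\begin{lemma}[\cite{Fu}]\label{lem:Fuglede}
$\Mod_q$ is an outer measure. If $0\le\rho\in L^q(X)$, then $\int\rho\,d\sigma<\infty$ for almost every $\sigma$. In particular, almost every $\sigma$ is Radon and vanishes on a given $\mu$-null set. If $\rho_j\to\rho$ in $L^q(X)$, then there is a subsequence along which $\int|\rho_j-\rho|\,d\sigma\to0$ for almost every $\sigma$. Analogous statements hold for $\Mod_p$ and curves.
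\end{lemma}

\begin{lemma}[{\cite[Chapters~1--2]{BB}, \cite[Chapters~6--7]{HKST15}}]\label{lem:ug}
\begin{enumerate}
\item On $D^p(X)$, the map $u\mapsto g_u$ is convex for the almost everywhere order, and $g_{\psi\circ u}\le(\Lip\psi)g_u$ for Lipschitz $\psi:[0,1]\to[0,1]$. If $u\in\cU(X)$ is locally Lipschitz and $\lip u\in L^p(X)$, then $u\in D^p(X)$ and $g_u\le\lip u$.
\item For $u,v\in D^p(X)$, we have $g_u=g_v$ almost everywhere on any set where $u-v$ or $u+v$ is constant.
\item If $u_j\in D^p(X)$, $u_j\to u$ and $\liminf\|g_{u_j}\|_p<\infty$, then $u\in D^p(X)$ and $\|g_u\|_p\le\liminf\|g_{u_j}\|_p$.
\item If $u\in D^p(X)$ is continuous, then $g_u$ is a $p$-weak upper gradient of $u$ itself.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{Mi,AD,APS}]\label{lem:BV}
\begin{enumerate}
\item For lower semicontinuous $\psi:X\to[0,\infty]$, the functional $u\mapsto\int\psi\,d\|Du\|$ is convex and lower semicontinuous on $\cU(X)$.
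\item If $\|Du\|$ is Radon, then $\|Du\|=\int_0^1P(\{u>t\},\cdot)\,dt$.
\item If $u\in D^p(X)$, then $\|Du\|\le g_u\mu$.
\end{enumerate}
\end{lemma}

Parts (1) and (3) give
\begin{equation}\label{eq:lsc}
\int_X\psi\,dP(E,\cdot)\le P_p(E,\psi)\qquad\text{for all $E$ and all lower semicontinuous }\psi\ge0.
\end{equation}

The next theorem is needed only for the statements about Hausdorff measures and in the last example.

\begin{theorem}[{\cite[Theorems~5.3, 5.4]{Am}, \cite[Theorem~4.6]{AMP}, \cite[Theorem~1.1]{La}}]\label{thm:Federer}
Let $X$ be a PI space and let $U\subset X$ be open. Then $P(E,U)<\infty$ if and only if $\cH(\Sigma E\cap U)<\infty$. In that case the measures $\cH\mres\Sigma E$ and $\cH\mres\partial^*E$ agree in $U$, and are comparable there to $P(E,\cdot)$, with constants depending only on $C_d$, $C_P$ and $\lambda$.
\end{theorem}

The following lemma is also known, compare~\cite{FHK} and~\cite[Theorem~4.6]{HKLL}. We recall its short proof.

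\begin{lemma}\label{lem:Lambda}
If $X$ is a PI space, then $\Lambda_X\le C(C_d,C_P,\lambda)$. If $X$ is an open subset of $\R^n$, a Riemannian manifold, or a Carnot group with its Carnot--Carath\'eodory metric, each with its usual measure, then $\Lambda_X=1$.
\end{lemma}

\begin{proof}
Let $\|Du\|\le h\mu$ with $h\in L^p(X)$. In a PI space, passing to the limit in the Poincar\'e inequality shows that it holds for the pair $u,h$. Cover $X$ by balls $B_i$ of radius $r$ with $r$-separated centers, and take a partition of unity by $C/r$-Lipschitz functions $\phi_i$ vanishing outside $2B_i$. Then $u_r=\sum_iu_{B_i}\phi_i$ tends to $u$ as $r\to0$, and on $B_i$ we have
\[
\lip u_r\le\frac{C}{r\mu(5B_i)}\int_{5B_i}|u-u_{5B_i}|\,d\mu\le\frac{C}{\mu(5\lambda B_i)}\int_{5\lambda B_i}h\,d\mu .
\]
Jensen's inequality and the bounded overlap of the balls $5\lambda B_i$ give $\|\lip u_r\|_p\le C\|h\|_p$. Now apply Lemma~\ref{lem:ug}(3).

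In the smooth cases, the (horizontal) gradient of a locally Lipschitz function $v$ satisfies $|\nabla v|\le\lip v$ almost everywhere. So $\|Du\|$ dominates the variation of the distributional gradient of $u$, which is therefore a function with $|\nabla u|\le h$. Smooth approximation and Lemma~\ref{lem:ug}(3) give $\|g_u\|_p\le\|h\|_p$.
\end{proof}

\begin{lemma}\label{lem:N}
If $f$ is quasiconformal and $Y$ is a PI space, then $f$ satisfies $(N)$.
\end{lemma}

\begin{proof}
Let $\mu(Z)=0$. Almost every curve $\gamma$ in $X$ has zero length in $Z$. By~\eqref{eq:along} with the roles of $f$ and $\varphi$ exchanged, for almost every $\gamma$ the curve $f\circ\gamma$ has zero length in $f(Z)$. By~\eqref{eq:curve}, almost every curve in $Y$ has zero length in $f(Z)$. Hence $\chi_{Y\setminus f(Z)}$ is a $p$-weak upper gradient of every $1$-Lipschitz function on $Y$.

Suppose that $\nu(f(Z))>0$, let $y$ be a density point of $f(Z)$, and put $v=d_Y(\cdot,y)$. The Poincar\'e inequality extends to $p$-weak upper gradients, and shows that the mean oscillation of $v$ on $B(y,r)$ is $o(r)$. But $Y$ is connected, so for small $r$ there is $z$ with $d_Y(y,z)=r/2$. We have $v\le r/8$ on $B(y,r/8)$ and $v\ge3r/8$ on $B(z,r/8)$. By doubling, the mean oscillation is at least $cr$, a contradiction.
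\end{proof}

Norm inequalities for gradients can be localized by the familiar device of folding. For $0<\vep<1$ let $\theta_\vep(t)=\dist(t,2\vep\mathbb Z)$. Given $u\in\cU(X)$, $0\le h\in L^p_{loc}(X)$ and a compactly supported Lipschitz function $\eta:X\to[0,1]$, put
\[
u_{\eta,\vep}=\eta\,\theta_\vep(u),\qquad h_{\eta,\vep}=(h+\vep\Lip\eta)\chi_{\spt\eta}.
\]
For locally Lipschitz $v$ we have $\lip(\eta\,\theta_\vep(v))\le(\lip v+\vep\Lip\eta)\chi_{\spt\eta}$. Thus $\lip u\le h$ implies $\lip u_{\eta,\vep}\le h_{\eta,\vep}$. By approximation, $\|Du\|\le h\mu$ implies $\|Du_{\eta,\vep}\|\le h_{\eta,\vep}\mu$.

\begin{lemma}\label{lem:fold}
Suppose that $u\circ\varphi$ and all the functions $u_{\eta,\vep}\circ\varphi$ belong to $D^p(Y)$, and that $\|g_{u_{\eta,\vep}\circ\varphi}\|_p\le L\|h_{\eta,\vep}\|_p$ for all $\eta,\vep$. Then
\[
\int_{f(A)}g_{u\circ\varphi}^p\,d\nu\le L^p\int_Ah^p\,d\mu\qquad\text{for all }A\subset X.
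\]
In particular, if $\Lambda_X<\infty$ and $\|Du\|\le h\mu$ with $h\in L^p(X)$, then $g_u\le\Lambda_Xh$ almost everywhere.
\end{lemma}

\begin{proof}
By inner regularity we may assume that $A$ is compact. Let $V\supset A$ be open and relatively compact, and choose $\eta$ with $\eta=1$ on $A$ and $\spt\eta\subset V$. The set $f(A)$ splits into finitely many sets, on each of which $u_{\eta,\vep}\circ\varphi$ differs from $\pm u\circ\varphi$ by a constant. By Lemma~\ref{lem:ug}(2),
\[
\|g_{u\circ\varphi}\|_{L^p(f(A))}\le\|g_{u_{\eta,\vep}\circ\varphi}\|_p\le L\big(\|h\|_{L^p(V)}+\vep(\Lip\eta)\mu(V)^{1/p}\big).
\]
Let $\vep\to0$, and then shrink $V$ to $A$. For the last assertion take $f$ to be the identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:relaxed}}

We first show that the relaxed modulus is exactly dual to capacity. The lower bound is the level set argument of~\cite{Ge,Zi}. We use the conventions $0^{1-q}=\infty$ and $\infty^{1-q}=0$.

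\begin{proposition}\label{prop:duality}
For all $A\subset B\subset X$ we have $\Mod_q^*(\cS(A,B))=\rcapa_p(A,B)^{1-q}$.
\end{proposition}

\begin{proof}
Let $v$ be a competitor for the capacity, with a representative satisfying $\chi_A\le v\le\chi_B$ everywhere. Let $\rho\in L^q(X)$ be admissible for the relaxed modulus. For $0<t<1$ the set $E_t=\{v>t\}$ belongs to $\cS(A,B)$. The function $F(t)=\int_{E_t}\rho g_v\,d\mu$ is finite and nonincreasing. As $\delta\to0$, the functions $\min\{(v-t)_+/\delta,1\}$ tend to $\chi_{E_t}$, and their gradients are at most $\delta^{-1}g_v\chi_{E_t\setminus E_{t+\delta}}$. Hence $1\le P_p(E_t,\rho)\le-F'(t)$ for almost every $t$. Integration gives $1\le F(0)\le\|\rho\|_q\|g_v\|_p$, which proves ``$\ge$''.

For the opposite inequality let $0<c<\rcapa_p(A,B)^{1/p}$, and put $\cB=\{v\in\cU(X):\chi_A\le v\le\chi_B\}$, a closed convex set. There is $\delta>0$ such that $\|g_v\|_p\ge c$ for all $v\in D^p(X)$ with $\dist(v,\cB)<\delta$. Otherwise there would be $v_j$ with $\|g_{v_j}\|_p<c$ and $\dist(v_j,\cB)\to0$. By weak compactness and Mazur's lemma, convex combinations of the tails of this sequence would converge to some $v\in\cB$. Lemma~\ref{lem:ug} would then give $v\in D^p(X)$ and $\|g_v\|_p\le c$, contradicting the choice of $c$.

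The set
\[
\mathcal G=\{g\in L^p(X)\ :\ g\ge g_v\text{ for some $v\in D^p(X)$ with }\dist(v,\cB)<\delta\}
\]
is thus nonempty, convex, and disjoint from the open ball of radius $c$ about the origin. By the Hahn--Banach theorem there is $\rho$ with $\|\rho\|_q=1/c$ and $\int\rho g\,d\mu\ge1$ for all $g\in\mathcal G$. We may replace $\rho$ by $|\rho|$. If $E\in\cS(A,B)$ and $u_j\to\chi_E$ with $u_j\in D^p(X)$, then $g_{u_j}\in\mathcal G$ for large $j$. So $P_p(E,\rho)\ge1$, and $\Mod_q^*(\cS(A,B))\le c^{-q}$. Now let $c$ increase to $\rcapa_p(A,B)^{1/p}$.
\end{proof}

Next we recover the energy of a function from the capacities of its level sets. An analogous formula in terms of curves is the main tool of~\cite{Wi}. For $u\in\cU(X)$ and integers $0\le i<k$, put
\[
A_{k,i}=\Big\{u\ge\frac{i+1}k\Big\},\qquad B_{k,i}=\Big\{u>\frac ik\Big\},\qquad
\cE_k(u)=\frac1{k^p}\sum_{i=0}^{k-1}\rcapa_p(A_{k,i},B_{k,i}).
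\]

\begin{lemma}\label{lem:slice}
We have $u\in D^p(X)$ if and only if $\sup_k\cE_k(u)<\infty$, and then $\int g_u^p\,d\mu=\sup_k\cE_k(u)$.
\end{lemma}

\begin{proof}
For fixed $k$ the sets $B_{k,i}\setminus A_{k,i}$ are pairwise disjoint. By Lemma~\ref{lem:ug}(2), the gradient of any competitor for $\rcapa_p(A_{k,i},B_{k,i})$ vanishes almost everywhere outside $B_{k,i}\setminus A_{k,i}$. If $u\in D^p(X)$, the competitors $\min\{(ku-i)_+,1\}$ therefore give $\cE_k(u)\le\int g_u^p\,d\mu$.

Conversely, suppose that the supremum is finite. Choose nearly optimal competitors $v_i$ and set $w_k=\frac1k\sum_iv_i$. Then $|w_k-u|\le1/k$ almost everywhere, and by disjointness we can arrange that $\int g_{w_k}^p\,d\mu\le\cE_k(u)+1/k$. Apply Lemma~\ref{lem:ug}(3).
\end{proof}

\begin{lemma}\label{lem:transport}
Suppose that $f$ satisfies~\eqref{eq:curve} and $(N)$. For $\rho:Y\to[0,\infty]$ put $\widehat\rho=K^{1/p}(\rho\circ f)J_f^{1/q}$. Then $\int_X\widehat\rho^{\,q}\,d\mu=K^{q-1}\int_Y\rho^q\,d\nu$, and $P_p(f(E),\rho)\le P_p(E,\widehat\rho)$ for every $E\subset X$.
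\end{lemma}

\begin{proof}
The first claim is the change of variables formula. Let $G$ be as in Theorem~\ref{thm:Williams}. By~\eqref{eq:analytic} we have $(G\circ f)^pJ_f\le K$, and hence $(G\circ f)J_f\le K^{1/p}J_f^{1/q}$, almost everywhere.

Let $u\in D^p(X)$, with a representative for which $g_u$ is a $p$-weak upper gradient. By~\eqref{eq:curve}, the exceptional curves are mapped by $f$ to a family of modulus zero. So~\eqref{eq:along} shows that $(g_u\circ\varphi)G$ is a $p$-weak upper gradient of $u\circ\varphi$, and it lies in $L^p(Y)$ by~\eqref{eq:analytic}. Thus $u\circ\varphi\in D^p(Y)$ and
\[
\int_Y\rho\,g_{u\circ\varphi}\,d\nu\le\int_X(\rho\circ f)\,g_u\,(G\circ f)J_f\,d\mu\le\int_X\widehat\rho\,g_u\,d\mu .
\]
Since $u_j\to\chi_E$ implies $u_j\circ\varphi\to\chi_{f(E)}$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}(1)]
Assume~\eqref{eq:curve} and $(N)$. If $\rho$ is admissible for $\Mod_q^*(f\cL)$, then $\widehat\rho$ is admissible for $\Mod_q^*(\cL)$ by Lemma~\ref{lem:transport}. This gives~\eqref{eq:star}.

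Now assume~\eqref{eq:star} for collections of relatively compact sets. Since $f\cS(A,B)=\cS(f(A),f(B))$, Proposition~\ref{prop:duality} gives
\[
\rcapa_p(f(A),f(B))\le K\rcapa_p(A,B)
\]
whenever $B$ is relatively compact. Let $u\in\cU(X)$ be Lipschitz with compact support. Then $\cE_k(u\circ\varphi)\le K\cE_k(u)$ for all $k$. By Lemma~\ref{lem:slice}, $u\circ\varphi\in D^p(Y)$ and $\|g_{u\circ\varphi}\|_p\le K^{1/p}\|\lip u\|_p$. This applies to the functions $u_{\eta,\vep}$ as well. If $u$ is $1$-Lipschitz, Lemma~\ref{lem:fold} with $h=1$ therefore yields
\begin{equation}\label{eq:scalar}
\int_{f(A)}g_{u\circ\varphi}^p\,d\nu\le K\mu(A)\qquad\text{for all }A\subset X.
\end{equation}

Let $(u_i)$ enumerate the functions $(r-d_X(\cdot,z))_+$, where $z$ runs over a countable dense set and $r\in(0,1]$ is a rational number for which the closed ball of radius $r$ about $z$ is compact. Every point of $X$ has a neighborhood in which
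\begin{equation}\label{eq:dist}
d_X(x,x')=\sup_i|u_i(x)-u_i(x')| .
\end{equation}
Put $G=\sup_ig_{u_i\circ\varphi}$. Split $f(A)$ according to which of the first $k$ gradients is largest, apply~\eqref{eq:scalar} to each piece, and let $k\to\infty$. This shows that $G$ satisfies~\eqref{eq:analytic}.

By Lemma~\ref{lem:ug}(4), for almost every curve $\gamma$ in $Y$, each pair $u_i\circ\varphi$, $G$ satisfies the upper gradient inequality on every subcurve of $\gamma$. Divide $\gamma$ into finitely many subcurves whose images under $\varphi$ lie in neighborhoods where~\eqref{eq:dist} holds. Summing over these, we see that $G$ is a $p$-weak upper gradient of $\varphi$. Theorem~\ref{thm:Williams} now gives~\eqref{eq:curve}.
\end{proof}

For the second part we must pass from absolutely continuous measures to almost all measures. The next lemma does this for convex families. It is related to the duality between modulus and plans of Ambrosio, Di Marino and Savar\'e~\cite{ADS}, but convexity allows a direct proof. We regard Radon measures as linear functionals on $C_c(X)$, with the weak* topology.

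\begin{lemma}\label{lem:convex}
Let $\cC$ be a nonempty, convex, weak* closed set of Radon measures that contains, with any measure, all larger Radon measures. Let $0\le\rho\in L^q(X)$ and $t\in\R$. Suppose that $\int\rho h\,d\mu\ge t$ whenever $0\le h\in L^p(X)$ and $h\mu\in\cC$. Then $\int\rho\,d\sigma\ge t$ for $\Mod_q$-almost every $\sigma\in\cC$.
\end{lemma}

\begin{proof}
The case $t\le0$ is trivial, so we may assume $t=1$. Let $\mathcal A\subset L^q(X)$ consist of the elements that have a representative admissible for $\cC$. This set is convex, and is stable under the addition of nonnegative functions in $L^q(X)$. We claim that
\begin{equation}\label{eq:claim}
0\le h\in L^p(X),\quad h\mu\notin\cC\qquad\Longrightarrow\qquad\int_X\tau h\,d\mu<1\ \text{ for some }\tau\in\mathcal A.
\end{equation}
Indeed, the Hahn--Banach theorem gives $\psi\in C_c(X)$ with
\[
\int_X\psi h\,d\mu<a:=\inf_{\sigma\in\cC}\int_X\psi\,d\sigma .
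\]
Since arbitrary point masses may be added to the measures in $\cC$, we have $\psi\ge0$. Hence $0<a<\infty$, and $\tau=\psi/a$ proves~\eqref{eq:claim}. By hypothesis $0\notin\cC$, so $\mathcal A$ is nonempty.

Suppose that $\rho$ is not in the closure of $\mathcal A$. A second separation gives $h\in L^p(X)$ with
\[
\int_X\rho h\,d\mu<b:=\inf_{\tau\in\mathcal A}\int_X\tau h\,d\mu .
\]
As before $h\ge0$ and $0<b<\infty$, and we may normalize so that $b=1$. Then $h\mu\notin\cC$ by hypothesis, and~\eqref{eq:claim} contradicts $b=1$.

So there are admissible functions $\tau_j\to\rho$ in $L^q(X)$. By Lemma~\ref{lem:Fuglede}, along a subsequence, $\int\rho\,d\sigma=\lim_j\int\tau_j\,d\sigma\ge1$ for almost every $\sigma\in\cC$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $0\le\rho\in L^q(X)$. For $\Mod_q$-almost every $E$ there are $u_j\in\cU(X)$ and $0\le h_j\in L^p(X)$ such that
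\[
u_j\to\chi_E,\qquad\|Du_j\|\le h_j\mu,\qquad\limsup_{j\to\infty}\int_X\rho h_j\,d\mu\le\int_X\rho\,dP(E,\cdot).
\]
Consequently, if $\Lambda_X<\infty$, then
\begin{equation}\label{eq:key}
P_p(E,\rho)\le\Lambda_X\int_X\rho\,dP(E,\cdot)\qquad\text{for $\Mod_q$-almost every }E.
\end{equation}
\end{proposition}

\begin{proof}
Let $(\cB_i)$ enumerate the closed balls of $\cU(X)$ with positive rational radii and centers in a countable dense set. Let $\cC_i$ be the set of Radon measures $\sigma$ such that $\|Du\|\le\sigma$ for some $u\in\cB_i$, and put
\[
t_i=\inf\Big\{\int_X\rho h\,d\mu\ :\ 0\le h\in L^p(X),\ h\mu\in\cC_i\Big\}.
\]
Each $\cB_i$ contains a compactly supported Lipschitz function, so $\cC_i\ne\emptyset$ and $t_i<\infty$. The set $\cC_i$ is convex by Lemma~\ref{lem:BV}(1), and it is stable under enlarging the measure.

To see that $\cC_i$ is closed, let a net $(\sigma_\alpha)$ in $\cC_i$ converge weak* to $\sigma$, and choose $u_\alpha\in\cB_i$ with $\|Du_\alpha\|\le\sigma_\alpha$. A subnet of $(u_\alpha)$ converges weakly in $L^2(m)$ to some $u\in\cB_i$. For $0\le\psi\in C_c(X)$, the functional in Lemma~\ref{lem:BV}(1) is convex and lower semicontinuous, hence weakly lower semicontinuous. So $\int\psi\,d\|Du\|\le\int\psi\,d\sigma$ for all such $\psi$. Thus $\|Du\|\le\sigma$, and $\sigma\in\cC_i$.

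Apply Lemma~\ref{lem:convex} to each $\cC_i$ and discard the countably many exceptional families. Discard also the sets whose perimeter measure is not Radon. For every remaining $E$ we have
\[
t_i\le\int_X\rho\,dP(E,\cdot)\qquad\text{whenever }\chi_E\in\cB_i .
\]
Choose balls $\cB_{i_j}\ni\chi_E$ with radii tending to zero. By the definition of $t_{i_j}$ there are $u_j\in\cB_{i_j}$ and $h_j$ with $\|Du_j\|\le h_j\mu$ and $\int\rho h_j\,d\mu\le t_{i_j}+1/j$. These are the required sequences. If $\Lambda_X<\infty$, then $u_j\in D^p(X)$ and $g_{u_j}\le\Lambda_Xh_j$ by Lemma~\ref{lem:fold}, which gives~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}(2)]
Let $\rho\in L^q(X)$ be admissible for $\Mod_q(\cL)$. By the Vitali--Carath\'eodory theorem there are lower semicontinuous $\psi\ge\rho$ with $\|\psi\|_q$ arbitrarily close to $\|\rho\|_q$. They are admissible for $\Mod_q^*(\cL)$ by~\eqref{eq:lsc}. Hence $\Mod_q^*\le\Mod_q$.

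Suppose that $\Lambda_X<\infty$, and let $\rho\in L^q(X)$ be admissible for $\Mod_q^*(\cL)$. By~\eqref{eq:key}, $\Lambda_X\rho$ is admissible for $\cL$ with a subfamily of zero $\Mod_q$-modulus removed. Hence $\Mod_q(\cL)\le\Lambda_X^q\Mod_q^*(\cL)$.

Finally, suppose that $\Mod_q\le\Lambda^q\Mod_q^*$, and let $u\in\cU(X)$ satisfy $\|Du\|\le h\mu$ with $h\in L^p(X)$. Fix $k$. By Lemma~\ref{lem:BV}(2) we can write
\[
\int_{i/k}^{(i+1)/k}P(\{u>t\},\cdot)\,dt=h_i\mu,\qquad\text{where }h_i\ge0\text{ and }\sum_{i=0}^{k-1}h_i\le h .
\]
For $i/k<t<(i+1)/k$ the set $\{u>t\}$ belongs to $\cS(A_{k,i},B_{k,i})$. So every $\rho\in L^q(X)$ admissible for this collection satisfies $1/k\le\int\rho h_i\,d\mu\le\|\rho\|_q\|h_i\|_p$. By Proposition~\ref{prop:duality},
\[
(k\|h_i\|_p)^{-q}\le\Mod_q(\cS(A_{k,i},B_{k,i}))\le\Lambda^q\rcapa_p(A_{k,i},B_{k,i})^{1-q}.
\]
That is, $\rcapa_p(A_{k,i},B_{k,i})\le(\Lambda k\|h_i\|_p)^p$. Since $\sum_ih_i^p\le h^p$, we get $\cE_k(u)\le\Lambda^p\|h\|_p^p$. Lemma~\ref{lem:slice} shows that $u\in D^p(X)$ and $\|g_u\|_p\le\Lambda\|h\|_p$. Thus $\Lambda_X\le\Lambda$.
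\end{proof}

\begin{remark}
If $\Lambda_X<\infty$, we obtain
\[
\rcapa_p(A,B)^{1-q}\le\Mod_q(\cS(A,B))\le\Lambda_X^q\rcapa_p(A,B)^{1-q}.
\]
The last part of the proof used only the collections $\cS(A,B)$. So in every space, $\Lambda_X$ is the best constant $\ge1$ in this duality, and there is no constant if $\Lambda_X=\infty$. This may be compared with~\cite{JL,LR}, where the separating families are defined somewhat differently.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:PI}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Theorem~\ref{thm:relaxed},
\[
\Mod_q(\cL)\le\Lambda_X^q\Mod_q^*(\cL)\le\Lambda_X^qK^{q-1}\Mod_q^*(f\cL)\le\Lambda_X^qK^{q-1}\Mod_q(f\cL).
\]
To prove~\eqref{eq:pointwise}, choose a countable set $\mathcal D$ of nonnegative functions in $C_c(X)$ such that every nonnegative function in $C_c(X)$ is a uniform limit of elements of $\mathcal D$ supported in a common compact set. For $\psi\in\mathcal D$ we have $\psi J_f^{1/q}\in L^q(X)$. By~\eqref{eq:lsc}, Lemma~\ref{lem:transport} and~\eqref{eq:key}, almost every $E$ satisfies, for all $\psi\in\mathcal D$,
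\begin{align*}
\int_Y\psi\circ\varphi\,dP(f(E),\cdot)&\le P_p(f(E),\psi\circ\varphi)\le P_p\big(E,K^{1/p}\psi J_f^{1/q}\big)\\
&\le\Lambda_XK^{1/p}\int_X\psi J_f^{1/q}\,dP(E,\cdot).
\end{align*}
By Lemma~\ref{lem:Fuglede} we may assume that the right side is finite for all $\psi\in\mathcal D$. Then $f^\#P(f(E),\cdot)$ and $J_f^{1/q}P(E,\cdot)$ are Radon measures, and~\eqref{eq:pointwise} follows by the choice of $\mathcal D$.

(2) Let $\cL$ be any collection of relatively compact sets. A member of $\cL$ with infinite perimeter has a perimeter measure that is not Radon, so these members form a family of modulus zero. The assumed inequality therefore holds for $\cL$. By Theorem~\ref{thm:relaxed}(2),
\[
\Mod_q^*(\cL)\le\Mod_q(\cL)\le K^{q-1}\Mod_q(f\cL)\le(\Lambda_Y^pK)^{q-1}\Mod_q^*(f\cL).
\]
Theorem~\ref{thm:relaxed}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
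We may assume that the spaces have more than one point. By Lemma~\ref{lem:Lambda}, $\Lambda_X$ and $\Lambda_Y$ are bounded in terms of the doubling and Poincar\'e constants. If $f$ is $K$-quasiconformal, then $f$ and $\varphi$ satisfy $(N)$ by Lemma~\ref{lem:N}. Applying Theorem~\ref{thm:main}(1) to both maps gives~\eqref{eq:twosided} and the upper bound in~\eqref{eq:twosided-pt}.

For the lower bound, we use~\eqref{eq:pointwise} for $\varphi$. It says that
\[
P(E,\cdot)\le\Lambda_YK^{1/p}(J_\varphi\circ f)^{1/q}\,f^\#P(f(E),\cdot),
\]
unless $f(E)$ belongs to a certain family of modulus zero in $Y$. By~\eqref{eq:twosided}, the excluded sets $E$ form a family of modulus zero in $X$. We have $(J_\varphi\circ f)J_f=1$ outside a $\mu$-null set, and $P(E,\cdot)$ vanishes on that set for almost every $E$. Multiplying by $J_f^{1/q}$ gives the lower bound.

The converse follows from Theorem~\ref{thm:main}(2), applied to $f$ and to $\varphi$.

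Lastly, by Theorem~\ref{thm:Federer}, for each $E$ the measures $P(E,\cdot)$, $\cH\mres\Sigma E$ and $\cH\mres\partial^*E$ are either all Radon and uniformly comparable, or none of them is Radon. Measures that are not Radon form a family of modulus zero. So the three moduli are comparable on all collections of sets, in $X$ and in $Y$, and the final assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}

Let $I=[0,1]^n$ and $p=n$. The first example uses a weight on a fat Cantor set, as in~\cite[Example~4.8]{HKLL}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Let $T\subset(0,1)$ be compact and nowhere dense, with length $|T|>0$. Let $w(x)=\Lambda$ if $x_1\in T$, and $w(x)=1$ otherwise. Put $\omega=w^{1-q}$, so that $\omega$ is lower semicontinuous and $\omega^pw=\omega$. Let $X$ be $I$ with the Euclidean metric and $d\mu=w\,dx$. Let $Y$ be $I$ with the metric $d_\omega(x,y)=\inf_\gamma\int_\gamma\omega\,ds$, taken over curves from $x$ to $y$, and $d\nu=\omega\,dx$. Both metrics and both measures are comparable to the Euclidean ones, so both spaces are Ahlfors $n$-regular PI spaces.

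Write $\omega$ as an increasing limit of positive continuous functions $\omega_j$. The length of a curve $\gamma$ in the metric $d_{\omega_j}\le d_\omega$ is $\int_\gamma\omega_j\,ds$. It follows that arc length in $Y$ is $\omega\,ds$. Thus $\rho$ is admissible for a curve family in $Y$ exactly when $\rho\omega$ is admissible for it in $X$. Since $\int(\rho\omega)^p\,d\mu=\int\rho^p\,d\nu$, the identity map $f:X\to Y$ is $1$-quasiconformal.

Since $w\ge1$, the variation measure in $X$ dominates the Euclidean one. So $\|Du\|\le h\mu$ implies $|\nabla u|\le hw\le\Lambda h$. As in Lemma~\ref{lem:Lambda}, this gives $\Lambda_X\le\Lambda$.

Let $\cL$ consist of the sets $E_t=\{x\in I:x_1<t\}$ with $t\in T$. Let $\sigma_t$ be $(n-1)$-dimensional Lebesgue measure on $I\cap\{x_1=t\}$. Approximate $\chi_{E_t}$ by piecewise affine functions of $x_1$ that pass from $1$ to $0$ in short intervals near $t$ disjoint from $T$. This shows that $P(E_t,\cdot)\le\sigma_t$ in $X$. By Jensen's inequality, every admissible $\rho$ has $\int\rho^q\,d\sigma_t\ge1$ for all $t\in T$. Hence $\Mod_q(\cL)\ge\Lambda|T|$.

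If $v$ is locally Lipschitz on $Y$, and $\lip v$ is computed in $Y$, then $\omega\lip v$ is a Euclidean upper gradient of $v$. So $(\lip v)\,\nu\ge|\nabla v|\,dx$, and therefore $P(f(E_t),\cdot)\ge\sigma_t$. The characteristic function of $\{x_1\in T\}$ is thus admissible for $f\cL$, and $\Mod_q(f\cL)\le\Lambda^{1-q}|T|$. By Theorem~\ref{thm:main}(1),
\[
\Lambda|T|\le\Mod_q(\cL)\le\Lambda_X^q\Mod_q(f\cL)\le\Lambda^q\Lambda^{1-q}|T|=\Lambda|T| .
\]
So equality holds throughout, and $\Lambda_X=\Lambda$.
\end{proof}

Lohvansuu and Rajala~\cite[Section~6]{LR} glued two cubes along a thin set to show that duality can fail without the $1$-Poincar\'e inequality. We combine this idea with the distortion of Cantor sets due to Gehring and V\"ais\"al\"a~\cite{GV}. We need the following case of~\cite[Theorem~6.15]{HK}. Let $s\ge1$, and let $Z\subset I$ be closed. Suppose that for some $\alpha\in(n-s,n]$ the Hausdorff content satisfies
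\begin{equation}\label{eq:content}
\cH^\alpha_\infty(Z\cap B(x,r))\ge cr^\alpha\qquad\text{for all }x\in Z,\ 0<r\le\sqrt n .
\end{equation}
Then two copies of $I$ glued along $Z$, with the induced length metric and Lebesgue measure on each copy, form an Ahlfors $n$-regular space supporting an $s$-Poincar\'e inequality.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Put $a=2^{-n/(n-1)}$, choose $b\in(a,1/2)$, and set $\ell_k=a^k/(k+1)$ and $\ell'_k=b^k$. Start from $I$, the cube of generation $0$. Split each cube of generation $k-1$ into $2^n$ equal cells, and keep in each cell the concentric closed cube of side $\ell_k$. Let $Z$ be the resulting Cantor set, and define $Z'$ in the same way from $(\ell_k')$. Since $Z$ is covered by $2^{nk}$ cubes of side $\ell_k$, and
\begin{equation}\label{eq:thin}
2^{nk}\ell_k^{n-1}=(k+1)^{1-n}\to0,
\end{equation}
we have $\cH^{n-1}(Z)=0$.

If $0<\alpha<n-1$ and $j\ge k$, then $\ell_j/\ell_k\ge a^{j-k}/(j-k+1)$, and so
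\[
2^{-n(j-k)}=a^{(n-1)(j-k)}\le C_\alpha(\ell_j/\ell_k)^\alpha .
\]
Apply the mass distribution principle to the measure giving mass $2^{-nj}$ to each cube of generation $j$. It shows that the part of $Z$ in a cube of generation $k$ has content $\cH^\alpha_\infty$ at least $c_\alpha\ell_k^\alpha$. So $Z$ satisfies~\eqref{eq:content} for every $\alpha<n-1$. In the same way, $Z'$ satisfies~\eqref{eq:content} with $\alpha=n\log2/\log(1/b)>n-1$. In particular $\cH^{n-1}(Z')=\infty$.

Let $X=I_1\cup I_2$ consist of two copies of $I$ glued along $Z$, and let $Y$ consist of two copies glued along $Z'$. By the result quoted above, these spaces have the stated regularity and Poincar\'e inequalities.

We next construct the map. Call a cell with its kept cube removed a frame. Map each frame in the construction of $Z$ onto the corresponding frame for $Z'$, radially from the center and affinely in the maximum norm distance to the center. These maps are similarities on the inner and outer boundaries, and they fit together. The ratios $\ell_k/\ell_{k-1}$ and $\ell_k'/\ell_{k-1}'$ stay in a compact subset of $(0,1/2)$, so the maps are uniformly bi-Lipschitz up to scaling. Stop at generation $k$, use similarities on the cubes of that generation, and use the identity outside $I$. This gives uniformly quasiconformal maps of $\R^n$. They converge uniformly to a quasiconformal map $\Phi$ with $\Phi(I)=I$ and $\Phi(Z)=Z'$.

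Let $f:X\to Y$ act as $\Phi$ on each copy of $I$. Near a point outside $Z$, only one copy is involved. The distance from a point of $Z$, or of $Z'$, to any point of either copy is the Euclidean one. So $f$ is quasiconformal in the metric sense. By~\cite[Theorem~9.8]{HKST}, it is quasiconformal in our sense, and both $f$ and $f^{-1}$ satisfy $(N)$.

The functions $u_k=(1-\dist(\cdot,I_1)/\ell_k)_+$ tend to $\chi_{I_1}$, and $\int\lip u_k\,d\mu\le C2^{nk}\ell_k^{n-1}$. So $P(I_1,X)=0$ by~\eqref{eq:thin}. Take a ball $B(z,2r)$ whose closure lies in the interior of the cube $I_2$ and misses $Z$. Let $\cL$ consist of the sets
\[
E_t=I_1\cup B(z,t),\qquad r<t<2r .
\]
Then $\Sigma E_t=Z\cup\partial B(z,t)$. Both $P(E_t,\cdot)$ and $\cH^{n-1}\mres\Sigma E_t$ are, up to normalization, the surface measure of $\partial B(z,t)$. Integration in $t$ and H\"older's inequality give $\Mod_q(\cL)>0$.

On the other hand, $f(E_t)$ has density $1/2$ at each point of $Z'$. Hence $\cH^{n-1}(\Sigma f(E_t))=\infty$, and $P(f(E_t),Y)=\infty$ by Theorem~\ref{thm:Federer}. Every positive constant function is thus admissible for $f\cL$, with either choice of measures, and $\Mod_q(f\cL)=0$.
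\end{proof}

We end with three remarks on the hypotheses and constants of Theorem~\ref{thm:main}. In them $1<p<\infty$ is again arbitrary.

\begin{remark}
The condition $\Lambda_X<\infty$ is necessary whenever the target is well behaved. Suppose that $f$ is $K$-quasiconformal, that $f^{-1}$ satisfies $(N)$, and that $\Lambda_Y<\infty$. If $\Mod_q(\cL)\le M\Mod_q(f\cL)$ for all $\cL$, then Theorem~\ref{thm:relaxed} gives
\[
\Mod_q(\cL)\le M\Lambda_Y^q\Mod_q^*(f\cL)\le M\Lambda_Y^qK^{q-1}\Mod_q^*(\cL).
\]
By part (2) of that theorem, $\Lambda_X^q\le\max\{1,M\Lambda_Y^qK^{q-1}\}$.
\end{remark}

\begin{remark}
The factor $\Lambda_Y^p$ in Theorem~\ref{thm:main}(2) cannot be lowered either. Define $w$ on $[0,1]$ as in the first example, with $n=1$, and let $\mu=\nu=w\,dx$. Give $X=[0,1]$ the metric $|\int_x^yw\,dt|$ and $Y=[0,1]$ the Euclidean metric, so that $\Lambda_Y\le\Lambda$. In both spaces the perimeter measure counts the essential boundary points in $(0,1)$, so the identity map preserves $\Mod_q$. The $p$-modulus of the single curve traversing an interval $J$ is $(\int_Jw\,dx)^{1-p}$ in $X$ and $(\int_Jw^{1-q}\,dx)^{1-p}$ in $Y$. As $J$ shrinks to a density point of $T$, the ratio of the second to the first tends to $\Lambda^p$.
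\end{remark}

\begin{remark}
Condition $(N)$ cannot be dropped from~\eqref{eq:surface} or from the ``only if'' part of Theorem~\ref{thm:relaxed}(1). Let $X=[0,1]$ with Lebesgue measure, and let $Y$ be the same interval with a unit mass added at $1/2$. The identity map is $1$-quasiconformal. The set $\{1/2\}$ is null in $X$, but has perimeter $2$ in $Y$. Both moduli of the collection consisting of this one set are therefore infinite in $X$ and finite in $Y$.
\end{remark}

\end{document}
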